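# A nearly uniformly most powerful test based on the eigenvalues of large dimensional sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear spectral statistics (LSSs) and Roy's largest root are the standard tools for testing a covariance matrix against spiked alternatives. Which of them is better depends on the alternative. We show that one test is nearly as powerful as the best test for every alternative at once. Its statistic is the smallest p-value among all sums of the singular values of the data with decreasing nonnegative weights. For Gaussian data of any dimension $p$ and sample size $n$, any level at most $1/2$ and any $\Sigma\succeq I$, the probit of its power is within $C\log(2\min\{p,n\})$ of that of the most powerful invariant test tailored to $\Sigma$. The constant $C$ is absolute, and the number and sizes of the spikes are unrestricted. A corresponding bound for p-values holds at every data set. It also holds for the one-sided two-sample covariance problem, and for MANOVA and the test of independence against all alternatives. A second statistic, computed by quadratic programming, loses only $O(\sqrt{\log\min\{p,n\}})$ at a fixed level, and only $O(1)$ below the phase transition. As an application, we compare LSSs with Roy's test under a fixed number of diverging spikes. Roy's test attains the optimal error exponent, and the type II error of an LSS test exceeds Roy's by a factor that is superexponential in $n$.

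## 1. Introduction

Let $X$ be a $p\times n$ matrix with independent $N(0,\Sigma)$ columns, and let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $B=n^{-1}XX^\top$. Consider the problem
$$H_0:\Sigma=I\quad\text{vs.}\quad H_1:\Sigma\succeq I,\ \Sigma\ne I.\tag{1.1}$$
It contains every spiked model, and hence signal detection and the detection of factors in white noise. Two kinds of statistics are in common use. The LSSs $\sum_jf(\lambda_j)$ are calibrated by the theorem of Bai and Silverstein (2004). Roy's largest root $\lambda_1$ is calibrated by the Tracy–Widom law (Johnstone, 2001). The same choice arises in MANOVA and canonical correlation analysis, where it has been studied for decades (Olson, 1974; Anderson, 2003; Johnstone and Nadler, 2017).

Liu, Hu, Bai and Song (2023) extended the Bai–Silverstein theorem to finitely many diverging spikes and used it to compare the two kinds of test. Since all the powers tend to one, they compared the rates at which they do so. This raises two questions. What is the best possible rate? Can one test attain it without knowing the alternative?

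Answers are known in special regimes.

- **Finitely many subcritical spikes.** The log-likelihood ratio of the eigenvalues is asymptotically an LSS that depends on the alternative (Onatski, Moreira and Hallin, 2013, 2014; Johnstone and Onatski, 2020). Dobriban (2017) found optimal LSSs for general bulk spectra.
- **One supercritical spike.** Bianchi, Debbah, Maïda and Najim (2011) computed error exponents for a largest-root test with complex data.
- **Dense alternatives.** Frobenius norm tests have minimax and local optimality properties (Cai and Ma, 2013; Hansen, Ploberger and Tong, 2026).
- **Fixed dimension.** Likelihood ratio tests attain optimal exponents against all alternatives (Hoeffding, 1965; Hsieh, 1979). These results do not cover growing dimension.

We know of no earlier test with a near-optimality guarantee that is uniform over the spectrum of the alternative and the dimension. The contributions of this paper are as follows.

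1. We construct an exact p-value that is nearly as small as the p-value of every invariant likelihood ratio test, simultaneously and at every data set. The loss is logarithmic in the dimension, although the alternative can have as many parameters as there are eigenvalues. This holds in four classical problems.
2. For (1.1), we show that the resulting test is within $C\log(2\min\{p,n\})$ of the power envelope on the probit scale, uniformly in $p$, $n$, $\Sigma$ and the level.
3. We give a simpler test for a fixed level. When $p/n\to c$, it attains the optimal error exponent against every detectable sequence of alternatives whose largest eigenvalue stays away from $1+\sqrt c$.
4. We determine the true type II error exponents under diverging spikes. For Gaussian data, they reverse the ranking that the normal approximations of Liu et al. (2023) suggest when there are several spikes.

The proofs combine several known ideas. Minimum p-value statistics were studied by Berk and Jones (1978). The convexity of invariant acceptance regions goes back to Schwartz (1967) and Anderson and Takemura (1982). Positive dependence of the roots was used by Dykstra and Hewett (1978) and Perlman and Olkin (1980). Geometric rounding of ordered weights is standard in approximation algorithms; see, for example, Chakrabarty and Swamy (2019). Our main observation is that, under positive dependence, a randomly shifted rounding retains almost all of the evidence against $H_0$ carried by a weighted sum.

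Section 2 gives the notation and assumptions, and Section 3 the main results. Section 4 applies them to power comparisons. Section 5 contains the proofs.

## 2. Notations and assumptions

We write $C,C_0,C_1,\dots$ for absolute constants, and $C$ may change from line to line. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\bar\Phi=1-\Phi$. The eigenvalues of $\Sigma$ are $\alpha_1\ge\dots\ge\alpha_p$.

**Problem I** is (1.1). Here we put $U=X$ and $m=d=\min\{p,n\}$.

In the next three problems, $Y_1$ is $p\times q$, $Y_2$ is $p\times n$, and all columns are independent and Gaussian. We put
$$A=Y_1Y_1^\top+Y_2Y_2^\top,\qquad U=A^{-1/2}Y_1,\qquad m=\min\{p,q\},\qquad d=p+q+n.$$

**Problem II (two samples).** The columns of $Y_i$ are $N(0,\Sigma_i)$. Test $\Sigma_1=\Sigma_2$ against $\Sigma_1\succeq\Sigma_2$, $\Sigma_1\neq\Sigma_2$.

**Problem III (MANOVA).** The columns have a common unknown covariance, $EY_1=\mu$ and $EY_2=0$. Test $\mu=0$ against $\mu\ne0$.

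**Problem IV (independence).** Given $q+n$ observations of a centered Gaussian vector $(x,y)\in\mathbb R^p\times\mathbb R^q$, test the independence of $x$ and $y$ against all alternatives. Conditionally on the $y$'s, a rotation of the sample reduces this to Problem III, with $\mu$ depending on the $y$'s.

**Assumption 1.** All covariance matrices are nonsingular, and $n\ge p+1$ in Problems II–IV.

Assumption 1 is in force throughout. The next assumption is used only where stated.

**Assumption 2.** In Problem I, $p/n\to c\in(0,\infty)$.

Let $s=(s_1>\dots>s_m>0)$ be the singular values of $U$. They form the usual maximal invariant; in Problem IV they are the sample canonical correlations. Their null law $P_0$ has density proportional to
$$\prod_{i<j}(s_i^2-s_j^2)\prod_iw(s_i).\tag{2.1}$$
In Problem I, $w(x)=x^{|n-p|}e^{-x^2/2}$. In Problems II–IV, $w(x)=x^{|p-q|}(1-x^2)^{\nu}$ on $(0,1)$, with $\nu=(n-p-1)/2$ (Anderson, 2003). We write
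$$\gamma=E_0s,\qquad\tilde s=s-\gamma,\qquad S_k=s_1+\dots+s_k,\qquad\tilde S_k=S_k-E_0S_k,$$
and sd for a standard deviation under $P_0$.

The p-value of a statistic $F$ is $p_F(s)=P_0\{F(s')\ge F(s)\}$, where $s'$ has law $P_0$. We call $F$ a *convex statistic* if it depends only on $s$ and is a convex function of the matrix $U$. In Problems II–IV the domain is $\|U\|<1$. The statistics of Roy, Wilks, Pillai and Lawley–Hotelling are convex.

Fix an alternative, and let $L$ be its likelihood ratio for $s$. The *power envelope* is $1-\beta^*(\xi)$, where $\beta^*(\xi)$ is the type II error of the Neyman–Pearson test of level $\xi$ based on $L$. This test knows the alternative up to the invariance group. In Problem I, averaging over the orthogonal groups shows that $\beta^*(\xi)$ is also the minimax type II error among all tests, when the eigenvalues of $\Sigma$ are known and its eigenvectors are not.

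For a test with type II error $\beta$, put
$$\varkappa=\Phi^{-1}(1-\beta),$$
and define $\varkappa^*$ from $\beta^*$ in the same way. Note that $\varkappa\sim\sqrt{2\log(1/\beta)}$ as $\beta\to0$.

Finally, let $\mathcal C=\{g\in\mathbb R^m:g_1\ge\dots\ge g_m\ge0\}$. For nonzero $g\in\mathcal C$, let $p_g$ be the p-value of $g\cdot s$. Define
$$\pi(s)=\min_{g\in\mathcal C\setminus\{0\}}p_g(s),\qquad\hat p(s)=P_0\{\pi(s')\le\pi(s)\}.\tag{2.2}$$
The choice $g=(1,0,\dots,0)$ gives Roy's test, and $g=(1,\dots,1)$ gives an LSS. The *weighted root test* rejects when $\hat p\le\xi$. It has level $\xi$ and involves no tuning parameter.

## 3. Main results

**Theorem 3.1.** *In each of Problems I–IV, for every $t\ge0$,*
$$P_0(\pi\le e^{-t})\le\exp\{-t+C\sqrt t\,\log(2d)\}.\tag{3.1}$$
*For every convex statistic $F$ and every $s$,*
$$\sqrt{\log\frac1{\hat p(s)}}\ \ge\ \sqrt{\log\frac1{p_F(s)}}-C\log(2d).\tag{3.2}$$
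*The likelihood ratio of every alternative is a convex statistic. Hence, at every alternative and every level $\xi\in(0,1)$, the type II error $\beta(\xi)$ of the weighted root test satisfies*
$$\beta^*(\xi)\le\beta(\xi)\le\beta^*(\xi'),\qquad\text{where }\sqrt{\log(1/\xi')}=\sqrt{\log(1/\xi)}+C\log(2d).\tag{3.3}$$

**Remark 3.1.** Whenever some convex statistic gives $\log(1/p_F)\gg\log^2d$, the weighted root test gives $\log(1/\hat p)\ge(1-o(1))\log(1/p_F)$. That statistic may be chosen after seeing the data. Thus the test is efficient in Bahadur's sense, uniformly in the dimension and the alternative, once the evidence exceeds this polylogarithmic threshold.

In Problem I we can also compare powers at the same level.

**Theorem 3.2.** *In Problem I, for all $p$, $n$, $\xi\in(0,1/2]$ and $\Sigma\succeq I$ with $\Sigma\ne I$, the weighted root test satisfies*
$$\varkappa^*-C\log(2m)\le\varkappa\le\varkappa^*.$$

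The definition of $\pi$ involves null tail probabilities. At a fixed level, null means and covariances suffice. In Problem I, define
$$T=\max_{g\in\mathcal C\setminus\{0\}}\frac{(g\cdot\tilde s)_+}{\mathrm{sd}(g\cdot s)},\qquad V=\frac{T+\max_k|\tilde s_k|}{\sqrt{\log(2m)}}+\frac{\max_k(\tilde S_k)_+}{\sqrt m}.$$
The statistic $T^2$ is the chi-bar-square statistic of Kudô (1963) for the vector $(S_1,\dots,S_m)$, and it is computed by nonnegative least squares. The *$V$-test* rejects when $V$ exceeds its null $(1-\xi)$-quantile. All the required null quantities depend only on $(p,n)$ and can be simulated.

**Theorem 3.3.** *Consider Problem I with $\xi\in(0,1/2]$.*

*(a) For all $p$, $n$ and all alternatives, $\varkappa_V\ge\varkappa^*-C\xi^{-1}\sqrt{\log(2m)}$.*

*(b) Under Assumption 2, for each $\delta>0$ there is a constant $K(\delta,\xi,c)$ such that $\varkappa_V\ge\varkappa^*-K(\delta,\xi,c)$ for all large $n$ and all alternatives with $\alpha_1\le1+\sqrt c-\delta$.*

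**Remark 3.2.** The results concern Gaussian data, and the alternatives in Problems I and II are one-sided. We do not know the optimal order of the logarithmic losses.

## 4. Application

In this section we consider Problem I under Assumption 2, at a fixed level $\xi\in(0,1/2]$.

### 4.1. Attaining the optimal exponent

**Theorem 4.1.** *Take any sequence of alternatives with $\beta^*\to0$. Suppose that $\liminf|\alpha_1-1-\sqrt c|>0$, or that $\log(1/\beta^*)/\log n\to\infty$. Then*
$$\frac{\log\beta_V}{\log\beta^*}\to1.$$

The rank of $\Sigma-I$ is arbitrary, and its eigenvalues may vanish or diverge at different rates. Every sequence with $\beta^*\to0$ splits, along subsequences, into cases covered by the theorem and one remaining case. In that case $\alpha_1\to1+\sqrt c$ and $\beta^*$ decays at most polynomially. There we have only Theorem 3.3(a).

### 4.2. Power analysis

Call $f$ *regular* if two conditions hold:

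- $f$ is continuously differentiable on $(0,\infty)$ when $c<1$, and on $[0,\infty)$ when $c\ge1$;
- under $H_0$, the statistic $\sum_jf(\lambda_j)$, after centering, has a nondegenerate normal limit.

This covers the likelihood ratio statistic ($f(x)=x-\log x-1$, with $c<1$) and Nagao's statistic ($f(x)=(x-1)^2$). Let $\beta_f$ be the type II error of the test of asymptotic level $\xi$ that rejects for large values of this LSS. Let $\beta_R$ be that of Roy's test.

**Theorem 4.2.** *Suppose that $\Sigma-I\succeq0$ has fixed rank $M$ and that $\alpha_1\to\infty$. Then*
$$\varkappa^*\sim\varkappa_R\sim\varkappa_V\sim\sqrt{n\log\det\Sigma},$$
*and for every regular $f$,*
$$\frac1n\log\frac{\beta_f}{\beta_R}\to\infty.$$

**Remark 4.1.** Liu et al. (2023) prove approximations of the form $\text{power}-\Phi(x_n)\to0$ and rank the tests by the growth of $x_n$. For Roy's test with Gaussian data, their $x_n$ is asymptotic to $\sqrt{n/2}$ and ignores all spikes except the first. For suitable multiple spikes, an LSS has a larger $x_n$. However, an additive $o(1)$ approximation does not determine the size of a vanishing type II error. Theorem 4.2 shows that Roy's test benefits from all the spikes and eventually has the smaller error, for every $M$.

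**Remark 4.2.** Neither classical choice has the property in Theorem 3.2.

- At a fixed supercritical spike, a regular LSS has $\varkappa=O(1)$ from above, while $\varkappa^*$ is at least of order $\sqrt n$. Both facts are proved in Section 5.5.
- If $\Sigma=(1+\tau/n)I$ with $1\ll\tau\ll n^{1/3}$, the power of Roy's test tends to $\xi$, by Johnstone (2001). The trace test shows that $\varkappa^*$ is at least of order $\tau$.

Thus both lose a power of $n$ somewhere.

## 5. Technical proofs

### 5.1. Some primary definitions and lemmas

We use the following classical facts.

**(F1)** The density (2.1) is log-concave. By Prékopa's theorem, each nonzero linear statistic $Y=g\cdot s$ has a log-concave density and survival function. Its density is at most $1/\mathrm{sd}(Y)$, and $1/e\le P_0(Y\le E_0Y)\le1-1/e$ (Lovász and Vempala, 2007, Section 5).

**(F2)** The kernel $(x^2-y^2)_+$ is totally positive of order two on $[0,\infty)^2$. So (2.1) is MTP$_2$, and it remains so after multiplication by $e^{h\cdot s}$. By the FKG inequality, increasing functions of $s$ have nonnegative covariance under each of these laws (Karlin and Rinott, 1980).

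**(F3)** For centered variables with this covariance property, the partial sums satisfy $E(\max_{k\le K}\tilde S_k)^2\le\operatorname{Var}S_K$ (Newman and Wright, 1981, Theorem 2).

**(F4)** If $F$ is a convex function of a standard Gaussian vector, then $x\mapsto\Phi^{-1}(P(F\le x))$ is concave (Ehrhard, 1983).

**(F5)** A 1-Lipschitz function of a standard Gaussian vector has variance at most one. It differs from its mean by more than $x$ with probability at most $2e^{-x^2/2}$.

Put $\Lambda(h)=\log E_0e^{h\cdot s}$. This is finite for every $h\in\mathbb R^m$. By (F2), all its second partial derivatives are nonnegative.

**Lemma 5.1.** *The likelihood ratio $L$ of every alternative is a convex statistic without atoms under $P_0$. In Problem I, $\log L$ is convex as well.*

*Proof.* The ratio $L$ is the null conditional expectation, given $s$, of the likelihood ratio of the full data. In Problem I the latter is
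$$(\det\Sigma)^{-n/2}\exp\operatorname{tr}(\Theta XX^\top),\qquad\Theta=\tfrac12(I-\Sigma^{-1})\succeq0.\tag{5.1}$$
This is log-convex in $X$. Conditioning on $s$ averages it over $X\mapsto O_1XO_2$ with $O_1,O_2$ orthogonal, which preserves log-convexity.

In Problems II and III, invariance lets us take the covariance of $Y_2$ to be $I$. Under the corresponding null, $A$ and $U$ are independent, and the law of $U$ is invariant under $U\mapsto O_1UO_2$. Up to constants, the full likelihood ratios are
$$\exp\operatorname{tr}(\Theta A^{1/2}UU^\top A^{1/2})\qquad\text{and}\qquad\exp\operatorname{tr}(\mu^\top A^{1/2}U),$$
where $\Theta=(I-\Sigma_1^{-1})/2\succeq0$. Both are convex in $U$, and so are their averages over $A,O_1,O_2$. Problem IV requires one more average, over $\mu$. Each resulting function is convex and $P_0$-integrable, hence finite on $\|U\|<1$.

In all cases $L$ increases strictly along rays from the origin. In Problems III and IV, this follows by averaging over $U\mapsto-U$. So $L$ has no atoms. ∎

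**Lemma 5.2.** *Let $F$ be a convex statistic, and let $g$ be a subgradient of $F$ at $s$. Then $g\in\mathcal C$. If $g\ne0$, then $p_F(s)\ge p_g(s)$. If $g=0$, then $p_F(s)=1$. In particular, $p_F\ge\pi$.*

*Proof.* Restrict $F$ to diagonal matrices. It is convex and invariant under permutations and sign changes of the diagonal. Apply
$$F(s')\ge F(s)+g\cdot(s'-s)$$
with $s'$ obtained from $s$ by a transposition or a sign change. This gives $g\in\mathcal C$. The same inequality shows that $g\cdot s'\ge g\cdot s$ implies $F(s')\ge F(s)$. ∎

**Lemma 5.3.** *If $p_g(s)\le e^{-t}$ with $t>1$, then some positive multiple of $g$, again denoted by $g$, satisfies*
$$g\cdot s-\Lambda(g)\ge t-1-\log t.$$

*Proof.* Put $x=g\cdot s$ and $p_g(s)=e^{-t_1}$, so $t_1\ge t$. By log-concavity, there is $a>0$ such that
$$P_0(g\cdot s'\ge y)\le\min\{1,e^{-t_1-a(y-x)}\}\qquad\text{for all }y.$$
Thus $g\cdot s'$ is stochastically dominated by $x+(E-t_1)/a$, where $E$ is standard exponential. With $\tau=a(1-1/t_1)$, we get $E_0e^{\tau(g\cdot s'-x)}\le t_1e^{1-t_1}$. Finally, $t-1-\log t$ increases on $[1,\infty)$. ∎

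The next lemma is where positive dependence enters. The vector $v$ is the marginal vector familiar from convex games (Shapley, 1971).

**Lemma 5.4.** *For each $g\ge0$ there is a vector $v\ge\gamma$ such that*
$$\Lambda(g)=g\cdot v\qquad\text{and}\qquad\Lambda(h)\le h\cdot v\quad\text{whenever }0\le h\le g.$$
*Inequalities between vectors are coordinatewise.*

*Proof.* Let $v_k$ be the average of
$$x\mapsto\partial_k\Lambda(g_1,\dots,g_{k-1},x,0,\dots,0)$$
over $[0,g_k]$, or its value at zero if $g_k=0$. Each $\partial_k\Lambda$ is nondecreasing in every coordinate. Hence $v_k\ge\partial_k\Lambda(0)=\gamma_k$, and
$$\int_0^{h_k}\partial_k\Lambda(h_1,\dots,h_{k-1},x,0,\dots,0)\,dx\le h_kv_k,$$
with equality when $h=g$. The sum over $k$ of the left side is $\Lambda(h)$. ∎

We also need crude bounds on the range of the weights.

**Lemma 5.5.** *Let $t\ge1$ and $b=(2dt)^{C_1}$. There is a set $\mathcal G_t$ with $P_0(\mathcal G_t^c)\le3e^{-t}$ and the following property. If $s\in\mathcal G_t$, $g\in\mathcal C$ and $g\cdot s\ge\Lambda(g)$, then*
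$$\max_k|\tilde s_k|\le b,\qquad g_1\le e^{b},\qquad g_k\le b\quad\text{for }k\ge\sqrt t.$$

*Proof. Problem I.* Take $\mathcal G_t=\{\max_k|\tilde s_k|\le\sqrt{2(t+\log2m)}\}$. By (F5), its complement has probability at most $e^{-t}$.

For $\tau\ge0$, the relative entropy of $(1+\tau)X$ with respect to $X$ is at most $pn\tau^2$. Jensen's inequality therefore gives $\Lambda(g)\ge(1+\tau)g\cdot\gamma-pn\tau^2$. Since $s_1$ is at least the norm of any row or column,
$$\gamma_1^2\ge\max\{p,n\}/2.\tag{5.2}$$
Optimizing over $\tau$, we obtain
$$\frac{g_1^2}{8m}\le\Lambda(g)-g\cdot\gamma\le g\cdot\tilde s\le mg_1\max_k|\tilde s_k|.$$
So all weights are at most $b$, if $C_1$ is large enough.

*Problems II–IV.* Here $|\tilde s_k|\le1$. For $\epsilon\in(0,1)$, apply the change of variables $s_i\mapsto1-\epsilon(1-s_i)$ in (2.1). It gives
$$P_0(s_m\ge1-\epsilon)\ge\epsilon^{m(m+1)/2+m\nu}\ge\epsilon^{d^2}.$$
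Hence $\Lambda(g)\ge(1-\epsilon)\sum_ig_i+d^2\log\epsilon$. Choosing $\epsilon=(1-s_1)/2$ and using $g\cdot s\ge\Lambda(g)$ yields
$$g_k\le\frac{2d^2}{1-s_k}\log\frac2{1-s_1}.\tag{5.3}$$

It remains to keep the roots away from 1. Take $Y_1,Y_2$ standard Gaussian, and let $r_k$ be the $k$th smallest of the $p$ singular values of $Y_2$. The numbers $s_k^2/(1-s_k^2)$ are the nonzero eigenvalues of $(Y_2Y_2^\top)^{-1}Y_1Y_1^\top$. Therefore
$$\frac1{1-s_k}\le2\Big(1+\frac{\|Y_1\|^2}{r_k^2}\Big).\tag{5.4}$$
We claim that
$$P(r_k\le\epsilon)\le(p^2\epsilon)^{k^2}.\tag{5.5}$$
A sharper bound is due to Szarek (1991), but this one has a short proof.

If $r_k\le\epsilon$, then $\|QY_2\|\le\epsilon$ for some $k\times p$ matrix $Q$ with orthonormal rows. Choose a set $I$ of $k$ columns that maximizes $|\det Q_I|$. By Cramer's rule, the entries of $Q_I^{-1}Q$ are bounded by one. So $\|Q_I^{-1}\|=\|Q_I^{-1}Q\|\le p$.

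It follows that each row of $Y_2$ indexed by $I$ lies within distance $p\epsilon$ of the span of the rows outside $I$. This span has codimension at least $k$. For fixed $I$, the event thus has probability at most $(p\epsilon)^{k^2}$. A union bound over $I$ proves (5.5).

Apply (5.5) with $(k,\epsilon)=(1,e^{-t}/p^2)$. If $\sqrt t\le m$, apply it also with $(k,\epsilon)=(\lceil\sqrt t\rceil,1/(ep^2))$. In addition, $\|Y_1\|\le2\sqrt d+\sqrt{2t}$ except with probability $e^{-t}$. By (5.4), outside an event of probability $3e^{-t}$,
$$\frac1{1-s_1}\le e^{2t}(2dt)^C,\qquad\frac1{1-s_k}\le(2dt)^C\quad(k\ge\sqrt t).$$
Let these inequalities define $\mathcal G_t$, and substitute them into (5.3). ∎

The last lemma converts a change of level into a change of power. It is a one-dimensional contraction property of the type studied by Caffarelli (2000).

**Lemma 5.6.** *In Problem I, let $\varkappa^*(z)$ be the probit of the power envelope at level $\bar\Phi(z)$. Then, for $R\ge0$,*
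$$\varkappa^*(z+R)\ge\varkappa^*(z)-R.$$

*Proof.* By Lemma 5.1 and (F4), $\log L$ has the null law of $\psi(Z)$, where $Z$ is standard normal and $\psi$ is convex and increasing. Put $y(z)=-\varkappa^*(z)$. Then
$$\Phi(y(z))=\int_{-\infty}^ze^{\psi(u)}\phi(u)\,du,\qquad\bar\Phi(y(z))=\int_z^\infty e^{\psi(u)}\phi(u)\,du.$$

Fix $z$, and take a supporting line of $\psi$ at $z$, with slope $a$. For some $\rho>0$, we have $e^{\psi(u)}\phi(u)\ge\rho\,\phi(u-a)$, with equality at $u=z$. With $x=z-a$, this gives
$$\Phi(y)\ge\rho\,\Phi(x),\qquad\bar\Phi(y)\ge\rho\,\bar\Phi(x),\qquad\phi(y)\,y'=\rho\,\phi(x).$$
If $x\ge y$, use the first inequality and the fact that $\phi/\Phi$ decreases. If $x\le y$, use the second and the fact that $\phi/\bar\Phi$ increases. In both cases $\rho\,\phi(x)\le\phi(y)$, so $y'\le1$. ∎

### 5.2. Proof of Theorem 3.1

Put $\ell=\log(2d)$. We may assume that $t\ge C_0\ell^2$ with $C_0$ large, since (3.1) is otherwise trivial. Set
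$$J=\sqrt t/\ell\ge1,$$
and take $b\ge2m$ and $\mathcal G_t$ from Lemma 5.5.

**Step 1: a finite family of weights.** Let $\mathcal N$ consist of the nonzero vectors $h\in\mathcal C$ satisfying these conditions:

- each nonzero coordinate has the form $e^{j/J}$, $j\in\mathbb Z$, and is at least $e^{-2}/(mb)$;
- $h_1\le e^b$, and $h_k\le b$ for $k\ge\sqrt t$.

Each coordinate with $k<\sqrt t$ has at most $CJb$ possible values. The remaining coordinates form a nonincreasing sequence with at most $CJ\log b$ possible values. Such a sequence is determined by the multiplicity of each value. Therefore
$$\log|\mathcal N|\le\min\{m,\sqrt t\}\log(CJb)+\mathbf 1_{\{t\le m^2\}}\,CJ\log b\,\log(m+1).$$
If $t\le m^2$, then $\log b\le C\ell$, so both terms are at most $C\ell\sqrt t$. If $t>m^2$, only the first term is present, and $m\log t\le2\sqrt t\,(1+\log m)$. In either case,
$$\log|\mathcal N|\le C\ell\sqrt t.\tag{5.6}$$

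**Step 2: removal of small weights.** Suppose that $s\in\mathcal G_t$ and $\pi(s)\le e^{-t}$. By Lemma 5.3, some $g\in\mathcal C$ satisfies
$$g\cdot s-\Lambda(g)\ge t-1-\log t.$$
This $g$ obeys the bounds of Lemma 5.5. Take $v$ from Lemma 5.4. Then
$$h\cdot s-\Lambda(h)\ge h\cdot(s-v)\qquad(0\le h\le g),\tag{5.7}$$
with equality at $h=g$.

Let $\bar g$ be obtained from $g$ by replacing all coordinates below $1/(mb)$ with zero. Since $s_k-v_k\le\tilde s_k\le b$,
$$\bar g\cdot(s-v)\ge t-2-\log t>0.$$

**Step 3: random rounding.** For $u\in[0,1)$, round each positive coordinate of $\bar g$ down to the grid
$$\{e^{(u+j)/J}:j\in\mathbb Z\},$$
and call the result $h^u$. Then $0\le h^u\le g$ and $e^{-u/J}h^u\in\mathcal N$.

If $u$ is uniform on $[0,1)$, then $\log(\bar g_k/h^u_k)$ is uniform on $[0,1/J)$ for every positive coordinate. Thus
$$\int_0^1h^u\,du=\theta\,\bar g,\qquad\theta=J(1-e^{-1/J})\ge1-\frac1J.$$
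The factor $\theta$ is the same in all coordinates, and the right side of (5.7) is linear in $h$. Hence some $u$ satisfies
$$h^u\cdot s-\Lambda(h^u)\ge\theta\,(t-2-\log t)\ge t-\frac tJ-2-\log t.$$
Markov's inequality gives $p_h(s)\le e^{\Lambda(h)-h\cdot s}$, and $p_h$ is unchanged by positive rescaling of $h$. Since $t/J=\ell\sqrt t$, we have found $h\in\mathcal N$ with
$$p_h(s)\le\exp\{-t+C\ell\sqrt t\}.$$

**Step 4: conclusion.** Each $p_h$ is uniform under $P_0$. Therefore
$$P_0(\pi\le e^{-t})\le3e^{-t}+|\mathcal N|\exp\{-t+C\ell\sqrt t\}.$$
Together with (5.6), this proves (3.1).

Now let $p_F(s)=e^{-t}$. Lemma 5.2 gives $\pi(s)\le e^{-t}$, so $\hat p(s)\le P_0(\pi\le e^{-t})$. When $\sqrt t\ge C\ell$, we have $t-C\ell\sqrt t\ge(\sqrt t-C\ell)^2$. This proves (3.2), which is trivial for smaller $t$.

By Lemma 5.1, (3.2) applies to $F=L$. Thus $p_L\le\xi'$ implies $\hat p\le\xi$, which gives the upper bound in (3.3). The lower bound is the Neyman–Pearson lemma. ∎

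### 5.3. Proof of Theorem 3.2

Write $\xi=\bar\Phi(z)$ with $z\ge0$. For $x\ge0$,
$$e^{-(x+2)^2/2}\le\bar\Phi(x)\le e^{-x^2/2}.$$
So the level $\xi'$ in (3.3) is at least $\bar\Phi(z+R)$, where $R=2+\sqrt2\,C\log(2m)$. By (3.3) and Lemma 5.6,
$$\varkappa\ge\varkappa^*(z+R)\ge\varkappa^*(z)-R.$$
∎

### 5.4. Proof of Theorem 3.3

**The null size of $V$.** Put $\varsigma_k=\mathrm{sd}(S_k)$. By (F2),
$$\operatorname{Cov}(S_k,S_l)\ge\varsigma_k^2\qquad(k\le l),$$
and $\varsigma_k$ is nondecreasing. By (F5), $\varsigma_m\le\sqrt m$.

Since $S_k$ is homogeneous of degree one in $X$, Gaussian integration by parts gives $\operatorname{Cov}(S_k,\|X\|_F^2)=E_0S_k$. Hence
$$\varsigma_k\ge\frac{E_0S_k}{\sqrt{2pn}}.\tag{5.8}$$
In particular, (5.2) gives $\varsigma_1\ge1/(2\sqrt m)$. So at most $C\log(2m)$ of the sets
$$I_j=\{k:2^j\le\varsigma_k<2^{j+1}\}$$
are nonempty.

Every $g\in\mathcal C$ satisfies $g\cdot s=\sum_ka_kS_k$, where $a_k=g_k-g_{k+1}\ge0$ and $g_{m+1}=0$. For nonempty $I_j$, put
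$$A_j=\sum_{k\in I_j}a_k,\qquad\zeta_j=\max_{k\in I_j}(\tilde S_k)_+.$$
Then
$$g\cdot\tilde s\le\sum_jA_j\zeta_j,\qquad\operatorname{Var}(g\cdot s)\ge\sum_j4^jA_j^2.$$
By the Cauchy–Schwarz inequality, $T^2\le\sum_j4^{-j}\zeta_j^2$. By (F3), $E_0\zeta_j^2\le4^{j+1}$. Thus $E_0T^2\le C\log(2m)$.

Also, $E_0\max_k(\tilde S_k)_+\le\sqrt m$ by (F3), and $E_0\max_k|\tilde s_k|\le C\sqrt{\log(2m)}$ by (F5). Consequently $E_0V\le C$. On the acceptance region of the $V$-test, we therefore have
$$V\le C/\xi.\tag{5.9}$$

**Proof of (a).** For nonzero $g\in\mathcal C$, the statistic $g\cdot s$ is a nonnegative combination of Ky Fan norms, so it is convex in $X$. By (F4), the function
$$x\mapsto\Phi^{-1}\big(P_0(g\cdot s\le x)\big)$$
is concave. By (F1), at $x=g\cdot\gamma$ its absolute value is below $0.34$, and its slope is at most $3/\mathrm{sd}(g\cdot s)$.

Take $g$ to be the gradient of $\log L$ at the observed $s$. Lemma 5.2 then gives
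$$p_L(s)\ge p_g(s)\ge\bar\Phi\Big(1+3\,\frac{(g\cdot\tilde s)_+}{\mathrm{sd}(g\cdot s)}\Big).\tag{5.10}$$
By (5.9), the acceptance region is contained in $\{p_L\ge\bar\Phi(R)\}$, with $R=C\xi^{-1}\sqrt{\log(2m)}$. Hence $\varkappa_V\ge\varkappa^*(R)$. Lemma 5.6 gives
$$\varkappa^*(R)\ge\varkappa^*(0)-R\ge\varkappa^*-R,$$
since $\xi\le1/2$.

**Proof of (b).** It suffices to bound the ratio in (5.10) by a constant on the acceptance region. We show that the gradient of $\log L$ cannot concentrate on a few roots.

For a symmetric $p\times p$ matrix $W$, define
$$\Psi(W)=\int e^{\operatorname{tr}(YW)}\,dO,\qquad Y=O^\top\Theta O,$$
where $dO$ is Haar measure on the orthogonal group. Take $W=\operatorname{diag}(w_k)$, with $w_k=s_k^2$ for $k\le m$ and $w_k=0$ otherwise. Write $\langle\cdot\rangle$ for the average with weight $e^{\operatorname{tr}(YW)}/\Psi(W)$, and put
$$G_k=\partial_{w_k}\log\Psi=\langle Y_{kk}\rangle\ge0.$$
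The sequence $G_k$ is nonincreasing, because $\Psi$ is convex and symmetric in the $w_k$. By (5.1), $g_k=2s_kG_k$.

For $k\ge2$, perturb $W$ by $\epsilon(e_1e_k^\top+e_ke_1^\top)$. The two affected eigenvalues move by $\pm\epsilon^2/(w_1-w_k)+O(\epsilon^4)$. Since $\Psi$ depends only on the eigenvalues, comparison of the $\epsilon^2$ terms gives
$$\frac{G_1-G_k}{w_1-w_k}=2\langle Y_{1k}^2\rangle.$$
Sum over $k$, and use $Y^2\preceq\|\Theta\|Y$ and $2\|\Theta\|=1-1/\alpha_1$. For $2\le k_0\le m$, we obtain
$$(G_1-G_{k_0})\sum_{k=k_0}^p\frac1{w_1-w_k}\le\Big(1-\frac1{\alpha_1}\Big)G_1.\tag{5.11}$$

Put $\omega=\sqrt c/(1+\sqrt c)$. Choose $\eta=\eta(\delta,c)>0$ such that $1-1/\alpha_1\le(1-2\eta)\omega$ for all alternatives under consideration.

On the acceptance region, (5.9) gives $\max_k|\tilde s_k|=O(\sqrt{\log n})$. Uniformly on this region, the empirical law of $w_k/n$ therefore converges to the Marchenko–Pastur law $F_c$, and $w_1/n\to(1+\sqrt c)^2$. The Stieltjes transform at the edge satisfies
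$$c\int\frac{dF_c(x)}{(1+\sqrt c)^2-x}=\omega.$$
Hence there is $\kappa=\kappa(\delta,c)>0$ such that, for $k_0=\lceil\kappa n\rceil$ and all large $n$, the sum in (5.11) is at least $(1-\eta)\omega$ and $s_{k_0}\ge s_1/2$.

It follows that $G_{k_0}\ge\eta G_1$, and so $g_{k_0}\ge\eta g_1/2$. By (F2) and (5.8), for some $c'=c'(\delta,c)>0$,
$$\mathrm{sd}(g\cdot s)\ge g_{k_0}\varsigma_{k_0}\ge c'g_1\sqrt n.$$
On the other hand, (5.9) gives
$$g\cdot\tilde s\le g_1\max_k(\tilde S_k)_+\le C\xi^{-1}g_1\sqrt m.$$
The ratio in (5.10) is therefore bounded, and we conclude as in (a). ∎

### 5.5. Proofs of Theorems 4.1 and 4.2

We may take $\Sigma$ diagonal and write $X=\Sigma^{1/2}Z$, with $Z$ standard Gaussian. Put $\Sigma_a=\operatorname{diag}(a,1,\dots,1)$. Roy's critical value for $s_1^2$ is $n(b_c+o(1))$, where $b_c=(1+\sqrt c)^2$.

**Proof of Theorem 4.1.** It is enough to show that $\varkappa_V/\varkappa^*\to1$. If $\varkappa^*/\sqrt{\log n}\to\infty$, this follows from Theorem 3.3(a). If $\alpha_1\le1+\sqrt c-\delta$, it follows from Theorem 3.3(b). After passing to subsequences, it remains to consider $\alpha_1\ge a$ for a fixed $a>1+\sqrt c$.

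In this case $s_1\ge\|\Sigma_a^{1/2}Z\|$. After division by $\sqrt n$, the right side converges to a limit strictly above $1+\sqrt c$ (Baik and Silverstein, 2006). It is also a $\sqrt a$-Lipschitz function of $Z$. By (F5), $\beta^*\le\beta_R\le e^{-c'n}$ for some $c'>0$. Thus $\varkappa^*$ is at least of order $\sqrt n$, and Theorem 3.3(a) applies again. ∎

**Proof of Theorem 4.2.** Since $\Theta\succeq0$ and $\operatorname{tr}\Theta\le M/2$, formula (5.1) gives
$$1\le(\det\Sigma)^{n/2}L\le e^{Ms_1^2/2}.$$
Integrating over the acceptance regions yields
$$(1-\xi)(\det\Sigma)^{-n/2}\le\beta^*\le\beta_R\le(\det\Sigma)^{-n/2}\exp\{Mn(b_c+o(1))/2\}.\tag{5.12}$$
As $\log\det\Sigma\to\infty$, both $\log(1/\beta^*)$ and $\log(1/\beta_R)$ are asymptotic to $\frac n2\log\det\Sigma$. This proves the claims for $\varkappa^*$ and $\varkappa_R$. The claim for $\varkappa_V$ follows from Theorem 3.3(a).

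Now fix $a>1$. The matrices $Z^\top\Sigma_aZ$ and $Z^\top Z$ differ by a positive matrix of rank one, so their eigenvalues interlace. The two values of the LSS therefore differ by at most
$$\int_{\lambda_m^0}^{a\lambda_1^0}|f'(x)|\,dx,$$
where $\lambda_j^0$ are the eigenvalues under $H_0$. With probability tending to one, this integral is bounded by a constant depending only on $a$, $c$ and $f$.

The null limit is a nondegenerate normal law. Hence the LSS test accepts under $\Sigma_a$ with probability at least some $\epsilon_a>0$, for all large $n$.

For large $n$ we also have $\Sigma\succeq\Sigma_a$. The density of $X$ under $\Sigma$ is then at least $(a/\det\Sigma)^{n/2}$ times its density under $\Sigma_a$. Therefore
$$\beta_f\ge\epsilon_a\,a^{n/2}(\det\Sigma)^{-n/2}.$$
Combining this with (5.12) gives
$$\liminf_{n\to\infty}\frac1n\log\frac{\beta_f}{\beta_R}\ge\frac12(\log a-Mb_c).$$
Since $a$ is arbitrary, the proof is complete. ∎
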